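# Cycles of consecutive lengths through every edge at the Ji–Ye clique threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Ye determined how many $s$-cliques force every edge of a 2-connected $n$-vertex graph to lie on a cycle of length at least $k$. We show that for $s\ge3$, $k\ge10^6$ and every $n$, the same hypothesis puts every edge on cycles of $k-2$ consecutive lengths. For 3-connected graphs with a given lower bound on the minimum degree, we also determine the exact threshold for one long cycle through every edge, for all $n\ge k\ge6$ and $s\ge2$.

## 1. Introduction

Graphs are finite and simple. We write $|G|$ for the order of $G$, $e(G)$ for its number of edges and $N_s(G)$ for its number of $s$-cliques. For $k\ge4$, write $n-2=r(k-3)+t$ with $0\le t\le k-4$. Let $X_{n,k}=K_2\vee(rK_{k-3}\cup K_t)$ and $g_s(n,k)=N_s(X_{n,k})$. For $s\ge3$,
$$g_s(n,k)=r\binom{k-1}{s}+\binom{t+2}{s}.$$

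### Known results

The following theorem settled a conjecture of Ma and Yuan [12]. Its case $s=2$ is due to Fan [4] and to Wang and Lv [15].

**Theorem (Ji and Ye [6]).** *Let $k\ge4$ and $s\ge2$. If $G$ is a 2-connected $n$-vertex graph with $N_s(G)>g_s(n,k)$, then every edge of $G$ lies on a cycle of length at least $k$.*

Without a prescribed edge, sharp bounds for long cycles in 2-connected graphs are due to Kopylov [7], Luo [9] and, with a minimum degree condition, Ning and Peng [14]. Zhang [17] determined the maximum number of cliques in a graph of given order and minimum degree that is not Hamiltonian-connected. Ma, Ning and Zhao [11] recently extended Fan's average-degree theorem to allow one more exceptional vertex.

As for many lengths, Gao, Huo, Liu and Ma [5] proved that any two vertices of a 2-connected graph of minimum degree at least $k-1$ are joined by $k-2$ paths whose lengths form a progression with difference 1 or 2. The Ji–Ye hypothesis does not supply this degree: a graph with more than $g_3(n,k)$ triangles can be $0.6k$-degenerate. Ning and Peng [14] found cycles of all lengths from 3 to $3N_3(G)/e(G)+2$, and Lin [8] studied edge conditions for progressions of cycle lengths. Those cycles are not required to contain a given edge.

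### New results

**Theorem 1.** *Let $s\ge3$ and $k\ge10^6$. If $G$ is a 2-connected $n$-vertex graph with $N_s(G)>g_s(n,k)$, then any two vertices of $G$ are joined by paths of $k-2$ consecutive lengths, all at least 2. In particular, every edge lies on cycles of $k-2$ consecutive lengths.*

The longest of these cycles has length at least $k$, which is the Ji–Ye conclusion. It also follows that every edge lies on cycles of all lengths modulo $m$, for each $m\le k-2$.

The threshold is best possible for every $n$, by $X_{n,k}$. The number $k-2$ is best possible, by $K_k$. The condition $s\ge3$ is necessary, by $K_{k,n-k}$ with $n$ large. The constant $10^6$ is not optimized, and we do not prove Theorem 1 for smaller $k$.

Our second result needs no largeness assumption and includes $s=2$. Put
$$\varphi_s(n,k,a)=\binom{k+1-a}{s}+(n-k-1+a)\binom{a}{s-1}.$$

**Theorem 2.** *Let $n\ge k\ge6$, $s\ge2$ and $3\le\delta\le\lfloor k/2\rfloor$. Let $G$ be a 3-connected $n$-vertex graph of minimum degree at least $\delta$. Suppose that some two vertices are not joined by a path with at least $k$ vertices. Then*
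$$N_s(G)\le\max\{\varphi_s(n,k,\delta),\ \varphi_s(n,k,\lfloor k/2\rfloor)\}.$$
*In particular, this holds if some edge lies on no cycle of length at least $k$.*

This is sharp for all parameters. For $3\le a\le k/2$, the graph $K_a\vee(K_{k+1-2a}\cup\overline{K}_{n-k-1+a})$ is $a$-connected and has $\varphi_s(n,k,a)$ $s$-cliques. A path between two vertices of $K_a$ has at most $a+(k+1-2a)+(a-2)=k-1$ vertices.

The Ji–Ye theorem applies to these graphs, so our bound never exceeds $g_s(n,k)$. For fixed $s$, as $k$ and $n/k$ tend to infinity, the ratio of the two bounds tends to $s/2^{s-1}$. The case $n=k$ is the problem treated in [17].

## 2. Tools

We use Menger's theorem and four published results.

* **(E)** (Enomoto [3]; see also Locke [10].) Any two vertices of a 3-connected graph $H$ are joined by a path of length at least $\min\{|H|-1,\,2\delta(H)-2\}$.
* **(W)** (Williamson [16].) If $\delta(H)\ge(|H|+2)/2$, then any two vertices are joined by paths of all lengths $2,\dots,|H|-1$.
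* **(A)** (Chiba, Ota and Yamashita [2], extending [5].) Let $j\ge1$, and let $H$ be 2-connected with $|H|\ge4$. If all but at most one of its vertices have degree at least $j+1$, then any two vertices are joined by $j$ paths whose lengths are at least 2 and form a progression with difference 1 or 2.
* **(BC)** (Bondy and Chvátal [1].) The *$\gamma$-closure* of a graph is obtained by repeatedly joining nonadjacent vertices with degree sum at least $\gamma$. A graph $H$ is Hamiltonian if its $|H|$-closure is.

Menger's theorem gives the following.

* **(M)** Let $u\ne v$ be vertices of a 2-connected graph, and let $H$ be a subgraph with $|H|\ge2$. Then there are two disjoint, possibly trivial, paths from $u$ and $v$ to $H$, each meeting $H$ only in its last vertex.

Fix $s$ and put $\psi(j)=\binom{j}{s-1}$. In a vertex ordering, a vertex with at most $j$ earlier neighbours is the last vertex of at most $\psi(j)$ $s$-cliques. Define
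$$\ell_b(n)=\sum_{j=0}^{n-1}\psi(\min\{j,b\}).$$
For $n\ge b$,
$$\ell_b(n)=\binom bs+(n-b)\psi(b)=\Big(n-\tfrac{s-1}{s}(b+1)\Big)\psi(b).\tag{1}$$

The first lemma adapts Mader's argument [13] to cliques.

**Lemma 3.** *Let $b\ge s-1$ and $\kappa\ge0$ be integers, and let $\beta\ge0$ satisfy $\kappa\psi(b)+\beta\binom\kappa2\le\frac{b+1}2\psi(b)$. Suppose that $|G|\ge b$ and $N_s(G)-\beta e(G)>\ell_b(|G|)$. Then $G$ has a $(\kappa+1)$-connected subgraph $H$ with $\delta(H)>b$ in which every edge lies in more than $\beta$ $s$-cliques.*

*Proof.* Let $H$ be a minimal subgraph with $|H|\ge b$ and $N_s(H)-\beta e(H)>\ell_b(|H|)$. Since $\ell_b(b)=\binom bs$, we have $|H|>b$. By minimality, each edge lies in more than $\beta$ $s$-cliques and each vertex lies in more than $\psi(b)$. Hence $\delta(H)>b\ge\kappa$.

Suppose $H=H_1\cup H_2$, where $H_1,H_2$ are proper induced subgraphs sharing at most $\kappa$ vertices. Both have more than $b$ vertices. By minimality and (1),
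$$N_s(H)-\beta e(H)\le\ell_b(|H_1|)+\ell_b(|H_2|)+\beta\tbinom\kappa2\le\ell_b(|H|),$$
a contradiction. ∎

A *demand* on a vertex set $W$ is either one 2-subset $\{a,b\}$ of $W$, or two different 2-subsets $\{a,b\},\{c,d\}$ of $W$. In the first case, a *solution* is an $a$–$b$ path in $G[W]$. In the second case, it is a union of two disjoint paths in $G[W]$ from $\{a,b\}$ to $\{c,d\}$. If the two subsets meet, one of these paths is a single vertex.

Call a graph *$\gamma$-complete* if its $\gamma$-closure is complete. This property persists when $\gamma$ decreases.

**Lemma 4.** *Let $F$ be a graph of order $N$.*

*(a) Let $V(F)=D\sqcup\{x_1,\dots,x_m\}$ and $\varepsilon\in\{1,2\}$. If $F[D]$ is $(N+\varepsilon)$-complete and $d_F(x_i)\ge i+1+\varepsilon$ for all $i$, then $F$ is $(N+\varepsilon)$-complete.*

*(b) If $F$ is $(N+1)$-complete, then it is Hamiltonian-connected. If $F$ is $(N+2)$-complete, then every demand on $V(F)$ has a spanning solution.*

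*Proof.* (a) First complete $D$. Once $D\cup\{x_{i+1},\dots,x_m\}$ is a clique, its vertices have degree at least $N-i-1$, so each can be joined to $x_i$. Do this for $i=m,\dots,1$.

(b) For each 2-subset in the demand, add a new vertex adjacent exactly to that subset. The new graph is Hamiltonian by (BC). Delete the new vertices from a Hamiltonian cycle. ∎

Fix vertices $u\ne v$. A *frame* for a demand on $W$ is a subgraph that meets $W$ only in vertices of the demand, and whose union with any solution is a $u$–$v$ path. Its *size* is its number of vertices outside $W$. The order of the resulting path is the size of the frame plus the order of the solution.

**Lemma 5.** *Let $G$ be 3-connected, let $u\ne v$, and let $W\subseteq V(G)$ satisfy $|W|\ge2$ and $W\ne\{u,v\}$. Suppose $G-W$ has a nonempty subgraph $F$ with $\delta(F)\ge\mu\ge0$.*

*(a) Some demand on $W$ has a frame of size at least $\mu+1$.*

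*(b) If $\mu\ge9$, then some demand on $W$ has $\mu-7$ frames whose sizes are positive and form a progression with difference 1 or 2.*

*Proof.* Take paths $P_u,P_v$ from $u,v$ to $W$ as in (M), with minimum total length. Let $w_u,w_v$ be their last vertices. Put $W^\circ=W\setminus\{w_u,w_v\}$ and $Z=W\cup V(P_u)\cup V(P_v)$. Then $|Z|\ge3$.

Call two distinct vertices of $Z$ *compatible* unless one lies on $P_u$ and the other on $P_v$. Any three vertices of $Z$ contain a compatible pair. An *ear* is a path with compatible ends $z,z'\in Z$ and a nonempty interior disjoint from $Z$. An ear gives a frame: add it to $P_u\cup P_v$ and proceed as follows.

1. If $z,z'$ lie on the same one of $P_u,P_v$, delete the edges and inner vertices of the segment between them. The demand is $\{w_u,w_v\}$.
2. If, up to symmetry, $z\in P_u-w_u$ and $z'\in W^\circ$, delete the part of $P_u$ after $z$. The demand is $\{z',w_v\}$.
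3. Otherwise $z,z'\in W$. Delete nothing. The demand is $\{w_u,w_v\},\{z,z'\}$.

The demand and the deleted vertices depend only on $z,z'$. Every deleted vertex is compatible with both $z$ and $z'$.

*Proof of (b).* By minimality, $P_u$ and $P_v$ are induced, and a vertex outside $Z$ has at most three neighbours on each.

We claim that $V(F)\not\subseteq Z$. Otherwise $F$ meets both paths, and the first vertex of $F$ on each path has at least eight $F$-neighbours on the other. Jumping from each of these two vertices to its last such neighbour gives two disjoint paths of smaller total length, a contradiction.

So $F-Z$ is nonempty and has minimum degree at least $\mu-6\ge3$. Let $B$ be an end-block of it. Take three disjoint $B$–$Z$ paths. Two of them have compatible ends in $Z$. Joining these two inside $B$ by (A), with $j=\mu-7$, gives the required frames.

*Proof of (a).* If $V(F)\subseteq Z$, use the frame $P_u\cup P_v$. Otherwise let $B$ be an end-block of $F-Z$, possibly a vertex or an edge. Among the vertices of $B$ that are not cut vertices of $F-Z$, choose $f$ with the largest set $Y$ of neighbours in $Z\setminus W$. Put $\nu=\mu-|Y|$.

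All these non-cut vertices have degree at least $\nu$ in $B$. Thus $|B|\ge\nu+1$, and any two vertices of $B$ are joined in $B$ by a path with at least $\nu+1$ vertices. The latter is clear if $|B|\le3$ or $\nu\le1$, and otherwise follows from (A). An ear with at least $\nu+1$ inner vertices that deletes no vertex of $Y$ therefore suffices.

There are three $B$–$Z$ paths $Q_1,Q_2,Q_3$, disjoint outside $B$, where $Q_i$ runs from $b_i\in B$ to $z_i\in Z$, such that:

* if $|B|\ge3$, the $b_i$ are distinct and $b_1,b_2\ne f$;
* if $|B|=2$, then $b_1=b_2\ne f=b_3$;
* if $|B|=1$, all the $b_i$ equal $f$.

This is Menger's theorem. For $|B|=2$, apply it after duplicating the vertex of $B-f$, which preserves 3-connectivity.

Suppose first that some $y\in Y$ is compatible with $z_i$ for some $i\in\{1,2\}$. If $z_i\in W^\circ$, choose $y$ to be the last vertex of $Y$ on its path. Otherwise choose such a $y$ nearest to $z_i$ along their common path. The edge $yf$, a longest $f$–$b_i$ path in $B$, and $Q_i$ form a suitable ear.

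Now suppose that no vertex of $Y$ is compatible with $z_1$ or $z_2$. Then an ear between a compatible pair from $z_1,z_2,z_3$ deletes no vertex of $Y$. We obtain a suitable ear through $B$ unless $|B|=2$ and $z_1,z_2$ is the only compatible pair.

In that last case $z_1,z_2$ lie on the same path, say $P_u$. Hence $u\notin W$, and $Y$ misses $P_u$. The frame given by the ear $Q_1\cup Q_2$ contains $Y$, $u$ and $b_1$. Since $\nu\le1$, its size is at least $|Y|+2\ge\mu+1$. ∎

## 3. Proof of Theorem 2

The outline follows Kopylov's disintegration method [7]. Let $u,v$ be the two given vertices and put $q=\lfloor k/2\rfloor$. We may assume that $N_s(G)>\varphi_s(n,k,q)\ge\ell_q(n)$.

Then $G$ has a 3-connected subgraph $H$ with $\delta(H)\ge q+1$. If $s-1>q$, take an $s$-clique. Otherwise apply Lemma 3 with $b=q$, $\beta=0$ and $\kappa=2$. Since $2q+1\ge k$, (E) and (M) give $|H|\le k-1$. Since $2q+2\ge k+1$, the graph $H$ is $(k+1)$-complete.

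Let $D$ be a largest set of at most $k$ vertices such that $G[D]$ is $(k+1)$-complete, and put $d=|D|$. Then $d\ge q+2$. By Lemma 4(b) and (M), $d\le k-1$. Put $a=k+1-d$, so that $a\le q$.

**Claim.** *Every set $D'\supsetneq D$ contains a vertex outside $D$ of degree at most $a$ in $G[D']$.*

Suppose not. Since $(d-1)+(a+1)=k+1$, the $(k+1)$-closure of $G[D']$ completes $D$ and then absorbs the other vertices one at a time. So $|D'|>k$, by the choice of $D$.

Choose a longest sequence of distinct vertices $x_1,\dots,x_m\in D'\setminus D$ such that $d+m\le k$ and each $x_i$ has at least $i+3$ neighbours in $D\cup\{x_1,\dots,x_{i-1}\}$. Put $W=D\cup\{x_1,\dots,x_m\}$.

By Lemma 4 with $\varepsilon=1$, the graph $G[W]$ is Hamiltonian-connected, so $|W|\le k-1$ by (M). Now Lemma 4 applies with $\varepsilon=2$, so every demand on $W$ has a spanning solution.

By the maximality of $m$, every vertex of $D'\setminus W$ has at most $m+3$ neighbours in $W$. Hence the nonempty graph $G[D'\setminus W]$ has minimum degree at least
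$$a+1-(m+3)=k-1-|W|.$$
Lemma 5(a) gives a frame of size at least $k-|W|$. With a spanning solution it forms a $u$–$v$ path with at least $k$ vertices. This contradiction proves the claim.

Taking $D'=V(G)$ gives $a\ge\delta$. Deleting vertices one at a time by the claim gives
$$N_s(G)\le\binom ds+(n-d)\psi(a)=\varphi_s(n,k,a).$$
The sequence $\varphi_s(n,k,a)$ is convex in $a$: its first term is convex, and its second is a product of nonnegative nondecreasing convex sequences. Since $\delta\le a\le q$, the theorem follows. ∎

## 4. Proof of Theorem 1

Throughout this section $s\ge3$, $p=k-3\ge10^6-3$ and $g(n)=g_s(n,k)$.

A pair of distinct vertices is *good* if they are joined by paths of $p+1$ consecutive lengths, all at least 2. Otherwise it is *bad*. A graph of order at least 2 is *good* if all its pairs are good. By (M), a 2-connected graph with a good subgraph is good.

### 4.1 Numerical facts

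The number $g(n)$ is the sum of the first $n-2$ terms of the periodic sequence $\psi(2),\dots,\psi(p+1),\psi(2),\dots$. Any $j$ consecutive terms sum to at least the first $j$ terms. Hence, for $n_1,n_2\ge2$,
$$g(n_1)+g(n_2)\le g(n_1+n_2-2).\tag{2}$$

We will use $\binom xj\le(x/y)^j\binom yj$ for positive integers $x\le y$. Let $2\le b\le0.57p$. Since $s\cdot0.57^{s-1}<1$, we have $p\psi(b)\le\frac ps\binom{p+1}{s-1}\le\binom{p+2}s$. With $n-2=rp+t$, this gives
$$\ell_b(n)\le\binom{t+2}s+rp\,\psi(b)\le g(n).\tag{3}$$
Put $E(b)=\sum_{j=2}^b(\psi(b)-\psi(j))$. For $n\ge p+2$ we have $g(n)=\binom{p+2}s+g(n-p)$, so
$$g(n)\ge\binom{p+2}s+\ell_b(n-p)\ge\binom{p+2}s+(n-p-2)\psi(b)-E(b).\tag{4}$$
When $s=3$, we have $E(b)=\sum_{j=2}^{b-1}j(j-1)\le b^3/3$.

**Comparison principle.** *Let $A_s$ be a sum of differences $\psi(j')-\psi(j)$ with $2\le j\le j'\le h$, and let $B_s$ be a sum of such differences with $h\le j\le j'$. If $A_3\le B_3$, then $A_s\le B_s$ for all $s\ge3$.*

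Indeed, $\psi(j+1)-\psi(j)=\binom j{s-2}$, and $\binom j{s-2}/j$ is nondecreasing in $j$. With $\rho=\binom h{s-2}/h$, we get $A_s\le\rho A_3\le\rho B_3\le B_s$.

### 4.2 Shortening paths

**Lemma 6.** *Let $x,y$ be a bad pair in a graph in which every edge lies in at least $\tau$ triangles. Let $P$ be an $x$–$y$ path of length $L$. Let $M$ be a positive integer with $3M\le L$ and $M(\tau-2)>L+p$. Then some $x$–$y$ path has length in $[L-4M,\,L-1]$.*

*Proof.* Write $P=v_0\dots v_L$. Starting from $P$, repeatedly insert a new vertex between two consecutive vertices adjacent to it, until this is impossible. Each step raises the length by one, so the set $I$ of inserted vertices satisfies $|I|<p$. The final path contains all common neighbours of the ends of each of its edges. Hence every $v_i$ has at least $\tau$ neighbours in $V(P)\cup I$.

If $v_0\dots v_{3M}$ has a chord, we are done. Otherwise each $v_{3i}$ with $0\le i<M$ has at least $\tau-2$ neighbours in $I\cup\{v_a:a>3M\}$. Label such an edge $v_{3i}w$, with $w\in I$, by $w$. Label such an edge $v_{3i}v_a$ by the integer $a-i\in[1,L]$.

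There are at most $L+p$ labels. So two edges, at $v_{3i}$ and $v_{3j}$ with $i<j$, have the same label. If it is a vertex $w$, then $v_{3i}wv_{3j}$ shortens $P$ by $3(j-i)-2$. Otherwise the edges are $v_{3i}v_a$ and $v_{3j}v_{a+j-i}$, and the path
$$v_0\dots v_{3i}\;v_av_{a-1}\dots v_{3j}\;v_{a+j-i}\dots v_L$$
is shorter than $P$ by $4(j-i)-2$. ∎

**Lemma 7.** *Let $H$ be 1603-connected with $|H|\ge p+3$ and $\delta(H)>0.52p$. If every edge lies in more than $p/100$ triangles, then $H$ is good.*

*Proof.* Suppose $x,y$ is a bad pair. Using the triangle condition, greedily choose a path $r_1\dots r_{1600}$ in $N(x)\setminus\{y\}$. Put $x'=r_{1600}$. The paths $xr_ir_{i+1}\dots r_{1600}$ have all lengths $1,\dots,1600$.

Let $J=H-\{x,r_1,\dots,r_{1599}\}$. Then $J$ is 3-connected, and $x',y$ is a bad pair in $J$. Every edge of $J$ lies in at least $\tau=p/100-1600$ triangles of $J$, and $400(\tau-2)>3p$.

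By (E), $J$ has an $x'$–$y$ path of length at least $\min\{|J|-1,p\}$. While its length $L$ exceeds $2p$, apply Lemma 6 with $M=\lfloor L/16\rfloor$, which leaves a length of at least $3L/4$. We reach a length $L_0$ with
$$\min\{|J|-1,p\}\le L_0\le2p.$$
Now apply Lemma 6 with $M=400$ until the length is below 1200. Each step lowers the length by at most 1600. Prefixing the $x$–$x'$ paths above, we obtain $x$–$y$ paths in $H$ of every length in $[1200,\,L_0+1600]$.

Since $x,y$ is bad, $L_0<p$. Hence $|J|\le p$ and $|H|\le p+1600$. Now (W) applies to $H$ and gives $|H|-2\ge p+1$ consecutive lengths, a contradiction. ∎

### 4.3 A small dense subgraph

**Lemma 8.** *Suppose $G$ has no good subgraph, $|G|\ge p+3$ and $N_s(G)>g(|G|)$. Then $G$ has a subgraph of order at most $p+2$ with minimum degree greater than $0.52p$.*

*Proof.* Put $b_0=\lfloor0.57p\rfloor$, $b_1=\lfloor0.52p\rfloor$ and $T=\lfloor p/100\rfloor$. If $s-1>b_1$, take an $s$-clique. It has at most $p+2$ vertices because $K_{p+3}$ is good. So assume $s-1\le b_1$.

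Apply Lemma 3 with $b=b_0$, $\beta=0$ and $\kappa=3$, using (3). Its proof gives a 4-connected subgraph $H_0$, of order $N$ say, with $\delta(H_0)>b_0$ and $N_s(H_0)>\ell_{b_0}(N)$, in which every edge lies in a triangle. We may assume $N\ge p+3$.

We first bound $e(H_0)$. Let $x,y$ be a bad pair of $H_0$. Take a triangle $aa'z$ with $a',z\notin\{x,y\}$. Suppose $H_0-\{a,a',z\}$ has a subgraph of minimum degree at least $p+7$. Apply Lemma 5(b) in $H_0-z$ to the pair $x,y$ and $W=\{a,a'\}$. It gives $p$ frames for the only possible demand. Completing these by $aa'$ and by $aza'$ gives $p+1$ consecutive lengths, a contradiction. So $H_0-\{a,a',z\}$ is $(p+6)$-degenerate, and $e(H_0)\le(p+9)N$.

Put $\beta=\binom T{s-2}$. Then
$$\beta e(H_0)\le\frac T{b_1}\binom{b_1}{s-2}(p+9)N\le0.02\,pN\binom{b_1}{s-2}.$$
Since $N-b_0\ge0.43N$ and $b_0-b_1\ge0.049p$, we also have
$$\ell_{b_0}(N)-\ell_{b_1}(N)\ge(N-b_0)(b_0-b_1)\binom{b_1}{s-2}\ge0.021\,pN\binom{b_1}{s-2}.$$
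Hence $N_s(H_0)-\beta e(H_0)>\ell_{b_1}(N)$.

Moreover, $\beta\le2^{2-s}\binom{b_1-1}{s-2}\le\psi(b_1)/b_1$. So Lemma 3 applies to $H_0$ with $b=b_1$ and $\kappa=1602$. It gives a 1603-connected subgraph $H$ with $\delta(H)>0.52p$ in which every edge lies in more than $\binom T{s-2}$ $s$-cliques, and hence in at least $T+1$ triangles. As $H$ is not good, Lemma 7 gives $|H|\le p+2$. ∎

### 4.4 Completing the proof

Suppose Theorem 1 fails. A counterexample has no good subgraph. Among its subgraphs of order at least 2 with $N_s(G)>g(|G|)$, choose $G$ of least order $n$.

Since $g(j)=\binom js$ for $j\le p+2$, we have $n\ge p+3$. By (2) and minimality, $G$ has no 2-vertex cut, so it is 3-connected. (This reduction is as in [6].) Fix a bad pair $u,v$ of $G$.

Put $h=\lceil p/2\rceil+13$. Let $D$ be a largest set with $|D|\le p+5$ and $\delta(G[D])\ge h$. Such a set exists by Lemma 8. As $G[D]$ is not good, (W) gives $d:=|D|\le p+2$. Put
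$$\theta=p+2-d,\qquad b=\theta+25.$$
Since $d\ge h+1$, we have $0\le\theta\le p/2$ and $b\le h$.

Choose a longest sequence of distinct vertices $x_1,\dots,x_m\notin D$ such that $d+m\le p+5$ and each $x_i$ has at least $i+10$ neighbours in $D\cup\{x_1,\dots,x_{i-1}\}$. Put $W=D\cup\{x_1,\dots,x_m\}$. Each $x_i$ has at least 11 neighbours in $D$.

**Claim 1.** *If $S\subseteq W$ and $|S|\le5$, then any two vertices $y,z$ of $G[W\setminus S]$ are joined in this graph by paths of all lengths $4,\dots,|W\setminus S|-1$.*

Let $W_i=(D\cup\{x_1,\dots,x_i\})\setminus S$. The graph $G[W_0]$ has minimum degree at least $p/2+8$. So it satisfies the hypothesis of (W) and is $(p+6)$-complete. The $j$-th vertex of the sequence that survives in $W_i$ has degree at least $j+5$ in $G[W_i]$. By Lemma 4, every $G[W_i]$ is Hamiltonian-connected.

For a given $i$, attach each of $y,z$ that lies outside $W_i$ to a neighbour in $W_0\setminus\{y,z\}$, using distinct neighbours. Hamiltonian-connectedness then gives a $y$–$z$ path with vertex set $W_i\cup\{y,z\}$. For $i=0$, (W) also gives all shorter lengths down to 4. The sets $W_i\cup\{y,z\}$ grow by at most one vertex at a time, so the claim follows.

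Take $S=\emptyset$. Since $G[W]$ is not good, $|W|\le p+4$, that is,
$$m\le\theta+2.\tag{5}$$
By the maximality of $m$, every vertex outside $W$ therefore has at most $m+10$ neighbours in $W$.

**Claim 2.** *There is an ordering of $V(G)$ that lists $D$, then $W\setminus D$, then the remaining vertices, in which each vertex of $W\setminus D$ has at most $h$ earlier neighbours and each vertex outside $W$ has at most $b$.*

By the choice of $D$, every $D'$ with $D\subsetneq D'\subseteq W$ has a vertex of degree less than $h$ in $G[D']$. This vertex lies outside $D$. Repeated deletion gives the ordering of $W\setminus D$.

Next, every demand on $W$ has solutions of $|W|-9$ consecutive orders. For one 2-subset, or two intersecting ones, this is Claim 1 with $|S|\le1$. For disjoint subsets $\{y,y'\},\{z,z'\}$, first take a $y$–$z$ path of length 4 avoiding $y',z'$. Then apply Claim 1 to $y',z'$, with $S$ the vertex set of that path.

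Suppose $G-W$ has a subgraph of minimum degree at least $\mu=p+18-|W|\ge14$. Then Lemma 5(b) gives $u$–$v$ paths of at least
$$(|W|-9)+(\mu-7)-1=p+1$$
consecutive lengths, a contradiction. So $G-W$ is $(p+17-|W|)$-degenerate. Since $(p+17-|W|)+(m+10)=b$, the claim follows.

We now show that $N_s(G)\le g(n)$, which is the final contradiction.

**Case 1: $\theta\ge1$.** By Claim 2 and (5),
$$N_s(G)\le\binom ds+(n-d)\psi(b)+(\theta+2)\big(\psi(h)-\psi(b)\big).$$
By (4), it suffices to prove
$$2\big(\psi(h)-\psi(b)\big)+E(b)\le\sum_{j=d}^{p+1}\big(\psi(j)-\psi(h)\big).\tag{6}$$
By the comparison principle we may take $s=3$. Since $1\le\theta\le p/2$, the left side of (6) is at most
$$h^2+\frac{(\theta+25)^3}3\le\theta p^2\Big(\frac{0.251}\theta+0.084\Big).$$
By convexity, the right side is at least
$$\theta p^2\cdot\frac{(1-\theta/(2p))^2-0.251}2.$$
For $\theta\le4$, the two coefficients of $\theta p^2$ are at most $0.335$ and at least $0.37$, respectively. For $\theta\ge5$, they are at most $0.135$ and at least $0.155$. This proves (6).

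**Case 2: $\theta=0$.** Now $d=p+2$, $b=25$ and $m\le2$. Choose $x\notin D$ with the largest number $a$ of neighbours in $D$.

If $a\le2$, then $m=0$, and the $i$-th vertex after $D$ has at most $\min\{i+1,25\}$ earlier neighbours. By (4),
$$N_s(G)\le\binom{p+2}s+\ell_{25}(n-p)\le g(n).$$

Suppose $a\ge3$. By Lemma 4, $G[D\cup\{x\}]$ is Hamiltonian-connected. Together with (W) for $G[D]$, this shows that any two vertices of $D$ are joined in $G[D\cup\{x\}]$ by paths of all lengths $2,\dots,p+2$. Also, $x$ is joined to each $y\in D$ by paths of all lengths $3,\dots,p+2$.

Since $G[D\cup\{x\}]$ is not good, some $y\in D$ has no common neighbour with $x$ in $D$. Therefore
$$h\le d_{G[D]}(y)\le p+2-a.$$
In particular, $a\le p/2-11$ and $N_s(G[D])\le\binom{p+1}s+\psi(p+2-a)$.

Put $a^*=\max\{a+1,25\}\le h$. Each of the at most two vertices of $W\setminus D$ has at most $a^*$ earlier neighbours. Hence
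$$N_s(G)\le\binom{p+1}s+\psi(p+2-a)+(n-p-2)\psi(25)+2\big(\psi(a^*)-\psi(25)\big).$$
By (4), it suffices to prove
$$2\big(\psi(a^*)-\psi(25)\big)+E(25)\le\psi(p+1)-\psi(p+2-a).\tag{7}$$
Again we may take $s=3$. The left side of (7) is at most
$$a(a+1)+\frac{25^3}3\le\tfrac12(a-1)p+5209.$$
The right side equals $\frac12(a-1)(2p+2-a)\ge\frac34(a-1)p$. Since $a\ge3$, this proves (7).

In both cases $N_s(G)\le g(n)$, contrary to the choice of $G$. This proves Theorem 1. ∎

## References

1. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976).
2. S. Chiba, K. Ota and T. Yamashita, Minimum degree conditions for the existence of a sequence of cycles whose lengths differ by one or two, *J. Graph Theory* 103 (2023); arXiv:2008.09783, Theorem 1.
3. H. Enomoto, Long paths and large cycles in finite graphs, *J. Graph Theory* 8 (1984).
4. G. Fan, Long cycles and the codiameter of a graph, I, *J. Combin. Theory Ser. B* 49 (1990).
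5. J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, *Int. Math. Res. Not.* (2022).
6. N. Ji and D. Ye, The number of cliques in graphs covered by long cycles, arXiv:2112.00070.
7. G. N. Kopylov, On maximal paths and cycles in a graph, *Dokl. Akad. Nauk SSSR* 234 (1977).
8. J. Lin, Size conditions for admissible or consecutive even cycles in graphs, arXiv:2603.27975.
9. R. Luo, The maximum number of cliques in graphs without long cycles, *J. Combin. Theory Ser. B* 128 (2018).
10. S. C. Locke, A generalization of Dirac's theorem, *Combinatorica* 5 (1985).
11. J. Ma, B. Ning and Z. Zhao, Longest cycles and Dirac-type results in highly connected graphs, arXiv:2606.03696.
12. J. Ma and L.-T. Yuan, A clique version of the Erdős–Gallai stability theorems, arXiv:2010.13667.
13. W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend grosser Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972).
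14. B. Ning and X. Peng, Extensions of the Erdős–Gallai theorem and Luo's theorem, *Combin. Probab. Comput.* 29 (2020).
15. P. Wang and X. Lv, The codiameter of a 2-connected graph, *Discrete Math.* 308 (2008).
16. J. E. Williamson, Panconnected graphs II, *Period. Math. Hungar.* 8 (1977).
17. L. Zhang, The maximum size of a nonhamiltonian-connected graph with given order and minimum degree, arXiv:2409.10255.
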